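# Warm-Start Sampling from a Polytope in the Current Matrix Multiplication Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sampling from a density $\pi(x)\propto e^{-c^\top x}$ on a $d$-dimensional polytope with $n$ constraints. Given polylogarithmically many independent points from an $O(1)$-warm distribution, we produce a high-accuracy sample in expected time $\widetilde O(n^\omega+n^{2.15})$, where $\omega$ is the matrix multiplication exponent. A second implementation, for $n\gg d$, takes $\widetilde O(nd^{\omega-1}+nd^{1.3})$ time. The polytope need not be rounded, and neither bound depends on its radius or on $c$.

For $n=\widetilde O(d)$ and every known bound on $\omega$, the whole sample costs as much as polylogarithmically many Hessian computations of the Dikin walk. The best earlier bound known to us needs $\widetilde O(n)$ of them, though it needs no warm start. Our algorithm runs a billiard in a fixed ellipsoidal metric, and learns this metric from the facets that the billiard hits.

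## 1 Introduction

Drawing a random point from a polytope is a primitive behind volume computation, simulated annealing and private learning. The fastest provable methods imitate interior point methods: each step forms the Hessian of a barrier, at a cost of about $nd^{\omega-1}$. Gu, Kuang, Ma, Song and Zhang [GKM+24] aim to lower both the number of steps and the cost of a step. They also ask for a walk whose mixing time does not involve the radius of the body.

For linear programming, such efforts led to an algorithm that runs in the current matrix multiplication time [CLS21]. Sampling has stayed polynomially slower, even from a warm start. This raises the question:

> *Can a whole sample be produced in about the time of one matrix multiplication?*

We show that it can, from a warm start. Our algorithm inverts only polylogarithmically many matrices. Between inversions it simulates a particle bouncing inside the polytope, at $O(n)$ operations per bounce.

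### 1.1 Related works

The Dikin walk mixes in $\widetilde O(nd)$ steps [KN12], and [MV24] lowers the cost of its steps. A $\widetilde O(d^2)$ bound for the Lee–Sidford barrier was stated in [GKM+24]. Kook [Koo26] pointed out a gap in that proof, and [CK26, Lu26] established the bound for polytopes. Riemannian Hamiltonian Monte Carlo takes $\widetilde O(nd^{2/3})$ or $\widetilde O(n^{1/3}d^{4/3})$ steps [LV18, GKV24]. For the uniform distribution, [GSTY26] needs $\widetilde O(n)$ steps from a cold start.

Billiard samplers appear in [GP14, CFPT23]. Eberle and Lörler [EL26], building on [CLW23], bound the relaxation time of reflected dynamics by the Poincaré constant, and our Lemma E.2 is a variant of their argument. Liu, Peng, Stepin and Tang [LPST26] use these dynamics to round a convex body with $\widetilde O(d^3)$ membership queries, ending with a covariance estimate from $\widetilde O(d)$ samples. We avoid that estimate. Adapting a metric to observed gradients is an old idea in optimization [Sho70], and is studied for smooth sampling problems in [HMN26].

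Our geometric input, Lemma B.1, compares the covariance with the ellipsoid of [LYZ00]. Its proof follows the moment-coordinate proof of the logarithmic Brunn–Minkowski inequality [OAI26a], which [LSX26] extended to centered bodies. We include it for completeness and do not claim it as new.

### 1.2 Our results

Let $\mathcal K=\{x\in\mathbb R^d: Ax\le b\}$ be bounded with nonempty interior, and let $\pi\propto e^{-c^\top x}\mathbf 1_{\mathcal K}$. A *seed* is an independent draw from a $w$-warm distribution, that is, one with density at most $w\pi$. Its density need not be known. Throughout, $\widetilde O(\cdot)$ hides a polynomial in $w$ and $\log(nN/\delta)$.

**Theorem 1.1** (Sampling). *Given $A,b,c,w,\delta$ and $N+\widetilde O(1)$ seeds, Algorithm 1 outputs $N$ points whose joint law is within total variation distance $O(\delta)$ of $\pi^{\otimes N}$. It has two implementations, with expected running times*
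$$\widetilde O(n^\omega+N\cdot n^{1.15}d)\qquad\text{and}\qquad \widetilde O(nd^{\omega-1}+N\cdot nd^{1.3}).$$

The theorem rests on the following guarantee.

**Theorem 1.2** (Learning a metric). *With probability $1-O(\delta)$, the matrix $G$ computed by Algorithm 1 satisfies $\mathrm{Cov}(\pi)\preceq\widetilde O(1)\cdot G^{-1}$, and the stationary billiard with velocity $\mathcal N(0,G^{-1})$ has $\widetilde O(dn^{0.15})$ expected collisions per unit time.*

In Theorem 1.2, $\pi$ denotes the target after the negligible perturbation in Line 2.

| References | Total time for dense $A$ | $n=\widetilde O(d)$, $\omega=9/4$ |
|---|---|---|
| [KN12] | $n^2d^{\omega}$ | $d^{4.25}$ |
| [GKM+24, CK26] | $nd^{\omega+1}$ | $d^{4.25}$ |
| [MV24] | $n^2d^2$ | $d^{4}$ |
| [LV18] | $n^2d^{\omega-1/3}$ | $d^{3.92}$ |
| [GSTY26] | $n^2d^{\omega-1}$ | $d^{3.25}$ |
| **This work** | $\min\{n^\omega+n^{1.15}d,\ nd^{\omega-1}+nd^{1.3}\}$ | $d^{2.25}$ |

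*Table 1: Time for one uniform sample when $O(1)$-warm points are available. The bound $\omega\le 9/4$ is from [OAI26b]. The algorithm of [GSTY26] also works from a cold start.*

Our input assumption is stronger than that of [GKM+24] in two ways. We use polylogarithmically many warm points instead of one, and our bounds are polynomial in $w$ instead of logarithmic.

## 2 Technical Overview

The *billiard flow* for a matrix $G\succ0$ follows $\dot x=v$, $\dot v=-G^{-1}c$. On hitting facet $i$, it replaces $v$ by $v-2\frac{a_i^\top v}{a_i^\top G^{-1}a_i}G^{-1}a_i$. A step of the *billiard walk* stays put with probability $1/2$. Otherwise it draws $v\sim\mathcal N(0,G^{-1})$ and follows the flow for an exponential time of mean $1$.

---

**Algorithm 1.** Set $\ell=\log(nwN/\delta)$, $\kappa=\lceil C_0w\ell\rceil$, $\theta=\kappa^{-3}$ and $\eta=\delta/(n\kappa)$, where $C_0$ is a large constant.

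1. Let $\bar x$ be the average of $\lceil2\ell\rceil$ seeds, and let $\bar s=b-A\bar x$.
2. Increase each $b_i$ by an independent uniform amount in $[0,\eta\bar s_i]$.
3. Set $z_i=a_i/\bar s_i$, $H=\frac1n\sum_iz_iz_i^\top$ and $G=nH$.
4. Repeat $\kappa^4$ times:
   - For each power of two $q\le\sqrt n$, run $\kappa^5$ independent copies of Probe$(G,q)$.
   - Let $\bar\Pi$ be the average of all outputs, and set $G\gets(1-\theta)(G+\bar\Pi)+\theta H$.
5. From each of $N$ new seeds, take $\kappa^9$ steps of the billiard walk and output the endpoint.

**Probe$(G,q)$.**

1. Start at a new seed, with $Z=cc^\top/d$.
2. Repeat $q$ times: draw $v\sim\mathcal N(0,G^{-1})$ and follow the flow for a time uniform in $[0,1/q]$. At each collision with a facet $i$, add $z_iz_i^\top/\|z_i\|_{G^{-1}}$ to $Z$.
3. Return $\Pi=G-G(G+Z)^{-1}G$.

---

### 2.1 Collisions define a safe metric

Let $\Sigma=\mathrm{Cov}(\pi)$. The walk mixes in $\widetilde O(1)$ steps once $G\preceq\widetilde O(1)\Sigma^{-1}$, and we call such a $G$ *safe*. A barrier Hessian need not be safe. Adding the redundant constraints $|x_i\pm x_1|\le2$ to the cube $[-1,1]^d$ inflates the log-barrier Hessian by a factor of order $d$ in the direction $e_1$.

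The billiard never hits those constraints. Let $\Gamma$ be the barrier Hessian in which each constraint is weighted by the mass of its facet. Lemma B.1 shows that $\Gamma$ is always safe, and a probe has $\mathbb E Z\preceq\widetilde O(1)\Gamma$. The output $\Pi$ is at most both $Z$ and $G$, so a few probes suffice for matrix concentration. The unsafe part of $G$ then decays geometrically.

### 2.2 Learning from dependent collisions

The difficulty is to keep the collision rate low while $G$ shrinks. A probe must detect the directions in which the particle has become too fast. Its collisions are strongly dependent, and their normals could lie near a small subspace. In a Euclidean ball, for example, a trajectory stays in one plane.

For polytopes we rule this out by a compression argument, in the spirit of [LW86]. Suppose the particle is confined to width about $1/q$ in a $k$-dimensional subspace. In each of the $q$ segments of a probe, the collisions must then cancel a fresh Gaussian velocity in that subspace. This amounts to $kq$ Gaussian coordinates. On the other hand, the part of $Z$ above a level $\Lambda$ can be described by a short list of facets. So few candidates cannot explain so much randomness unless $Z$ covers a constant fraction of the subspace (Lemma D.1).

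We apply this to the potential $\mathrm{tr}[(G^{-1/2}\Gamma G^{-1/2})^p]$. It bounds the collision rate, and it also bounds the length of the list. The argument closes when $p^2\le1/2$. Taking $p=0.7$ gives the exponent $(1-p)/2=0.15$.

## 3 Applications

**Piecewise linear losses.** Let $f=\sum_{j=1}^rf_j$, where each $f_j$ is a maximum of affine functions and there are $P$ pieces in total. This covers the exponential mechanism for hinge and absolute losses. Given seeds for $e^{-f}\mathbf 1_{\mathcal K}$, we can sample from it in time $\widetilde O((n+P)^\omega+(n+P)^{2.15})$, whatever the Lipschitz constant and the radius.

To see this, let $h_j$ be any upper bound for $f_j$ on $\mathcal K$. Apply Theorem 1.1 to the density $e^{-\sum_jy_j}$ on the polytope
$$\{x\in\mathcal K,\ f_j(x)\le y_j\le h_j+\log(r/\delta)\}.$$
Its $x$-marginal is within $\delta$ of the target. A seed $x$ lifts to a $2w$-warm point by adding to each $f_j(x)$ an exponential variable conditioned to be at most $\log(r/\delta)$.

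**Estimating expectations.** The learned walk has spectral gap $1/\widetilde O(1)$. Hence the average of a function $h$ over one run of $\widetilde O(\epsilon^{-2})$ steps from a seed has mean squared error at most $\epsilon^2\mathrm{Var}(h)$, for the perturbed target. The matrix multiplications are paid for once.

## 4 Conclusion

From a warm start, a polytope can be sampled in the current matrix multiplication time. We have not obtained this bound from a cold start, nor treated general Lipschitz potentials. Our compression argument counts facets, so it does not cover spectrahedra. It also remains open whether $\widetilde O(d)$ collisions per sample suffice with this preprocessing time.

## References

- [BB13] R. Berman, B. Berndtsson. Real Monge–Ampère equations and Kähler–Ricci solitons on toric log Fano varieties. *Ann. Fac. Sci. Toulouse*, 2013.
- [CF19] D. Cordero-Erausquin, A. Figalli. Regularity of monotone transport maps between unbounded domains. *DCDS*, 2019.
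- [CFPT23] A. Chalkis, V. Fisikopoulos, M. Papachristou, E. Tsigaridas. Truncated log-concave sampling for convex bodies with reflective Hamiltonian Monte Carlo. *ACM TOMS*, 2023.
- [CFS82] I. Cornfeld, S. Fomin, Ya. Sinai. *Ergodic Theory*. Springer, 1982.
- [CK26] Y. Chen, Y. Kook. On two proofs of $d^2$ mixing of weighted Dikin walks. arXiv:2608.28566.
- [CLS21] M. Cohen, Y. T. Lee, Z. Song. Solving linear programs in the current matrix multiplication time. *JACM*, 2021.
- [CLW23] Y. Cao, J. Lu, L. Wang. On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics. *ARMA*, 2023.
- [CMM17] M. Cohen, C. Musco, C. Musco. Input sparsity time low-rank approximation via ridge leverage score sampling. *SODA*, 2017.
- [EL26] A. Eberle, F. Lörler. Space-time divergence lemmas and optimal non-reversible lifts of diffusions on Riemannian manifolds with boundary. 2026.
- [GKM+24] Y. Gu, N. L. Kuang, Y.-A. Ma, Z. Song, L. Zhang. Log-concave sampling from a convex body with a barrier: a robust and unified Dikin walk. *NeurIPS*, 2024.
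- [GKV24] K. Gatmiry, J. Kelner, S. Vempala. Sampling polytopes with Riemannian HMC. *COLT*, 2024.
- [GP14] E. Gryazina, B. Polyak. Random sampling: billiard walk algorithm. *EJOR*, 2014.
- [GSTY26] A. Gu, B. Shi, K. Tian, H. Yang. Polytope sampling at the speed of isoperimetry. arXiv:2610.23775.
- [HMN26] M. Hird, F. Maire, J. Negrea. A non-asymptotic analysis for learning and applying a preconditioner in MCMC. arXiv:2602.10714.
- [Kla14] B. Klartag. Logarithmically-concave moment measures I. *GAFA Seminar Notes*, 2014.
- [Kla23] B. Klartag. Logarithmic bounds for isoperimetry and slices of convex sets. *Ars Inveniendi Analytica*, 2023.
- [KN12] R. Kannan, H. Narayanan. Random walks on polytopes and an affine interior point method for linear programming. *Math. Oper. Res.*, 2012.
- [Koo26] Y. Kook. Beyond the $d^{2.5}$-mixing bound for Dikin walks on polytopes. arXiv:2607.13943.
- [LPST26] Y. P. Liu, R. Peng, A. Stepin, C. Tang. Near-optimal oracle bounds for isotropic rounding. arXiv:2610.06706.
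- [LSX26] Y. Liu, Q. Sun, G. Xiong. The centered logarithmic Brunn–Minkowski inequality. arXiv:2610.10152.
- [Lu26] Y. Lu. Quadratic mixing for the Lee–Sidford Dikin walk. arXiv:2610.22374.
- [LV07] L. Lovász, S. Vempala. The geometry of logconcave functions and sampling algorithms. *RSA*, 2007.
- [LV18] Y. T. Lee, S. Vempala. Convergence rate of Riemannian Hamiltonian Monte Carlo and faster polytope volume computation. *STOC*, 2018.
- [LW86] N. Littlestone, M. Warmuth. Relating data compression and learnability. 1986.
- [LYZ00] E. Lutwak, D. Yang, G. Zhang. A new ellipsoid associated with convex bodies. *Duke Math. J.*, 2000.
- [MV19] O. Mangoubi, N. Vishnoi. Faster polytope rounding, sampling, and volume computation via a sub-linear ball walk. *FOCS*, 2019.
- [MV24] O. Mangoubi, N. Vishnoi. Faster sampling from log-concave densities over polytopes via efficient linear solvers. *ICLR*, 2024.
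- [OAI26a] OpenAI. The logarithmic Brunn–Minkowski conjecture. Preprint, github.com/openai/math, 2026.
- [OAI26b] OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.
- [Sho70] N. Shor. Utilization of the operation of space dilatation in the minimization of convex functions. *Kibernetika*, 1970.
- [Tro12] J. Tropp. User-friendly tail bounds for sums of random matrices. *FoCM*, 2012.

# Appendix

**Roadmap.** Section A collects standard tools. Section B proves the covariance inequality. Section C analyzes the initialization, and Section D analyzes one probe. Section E proves Theorem 1.2 and the mixing bound. Section F gives the implementations and proves Theorem 1.1.

## A Preliminaries

We count exact real operations, including square roots and one-dimensional random draws. Here $\omega>2$ is any exponent for which square matrices can be multiplied in time $O(n^\omega)$. Inversion and Cholesky factorization then have the same cost.

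We assume $d\ge2$, $a_i\ne0$ and $\delta\le1/C_0$. Thus $\log\kappa=O(\ell)$, and $\kappa$ exceeds any fixed multiple of $w\ell$. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product of vectors, matrices and tensors.

Let $m$ be the mean of $\pi$, and define
$$s_i(x)=b_i-a_i^\top x,\qquad F_i=\mathcal K\cap\{s_i=0\},\qquad \alpha_i=\frac1{|a_i|}\int_{F_i}\pi\,dS.$$
So $\alpha_i$ is the density at $0$ of the slack $s_i$ under $\pi$. We write $\mathrm{cl}(t)=t/(1+t)$. This function is concave, subadditive and operator monotone on $[0,\infty)$.

### A.1 Probability tools

**Fact A.1.** *Let $S\ge0$ be log-concave with mean $1$. Then $\Pr[S\le t]\le t$, $\Pr[S\ge t]\le e^{1-t/3}$ and $\mathrm{Var}(S)\le1$.*

*Proof.* The function $T(t)=\Pr[S\ge t]$ is log-concave, with $T(0)=1$ and $T(1)\ge1/e$ [LV07]. So $T(t)\ge e^{-t}$ on $[0,1]$, and $T(s+t)\le T(s)T(t)$. The latter gives the tail bound, since $T(e)\le1/e$. Integrating it over $s,t$ gives $\mathbb ES^2\le2$. ∎

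**Fact A.2** (Gaussian concentration). *Let $U$ be standard Gaussian. If $f$ is $1$-Lipschitz, then $\Pr[f(U)>\mathbb Ef(U)+r]\le e^{-r^2/2}$. If $\Pr[U\in\mathcal C]\ge1/2$, then $\Pr[\mathrm{dist}(U,\mathcal C)>r]\le e^{-r^2/2}$.*

**Fact A.3** ([Tro12]). *Let $X_1,\dots,X_M$ be independent $d\times d$ matrices with $0\preceq X_j\preceq RI$ and $\mathbb EX_j\preceq I$. Their average is at most $2I$ with probability at least $1-de^{-M/(3R)}$.*

**Lemma A.4** (Ridge sampling, cf. [CMM17]). *Let $Y=\sum_iy_iu_iu_i^\top$ with $y_i\ge0$, and let $\epsilon\in(0,1)$. There is a nonnegative reweighting $\widetilde Y$ with $O(\epsilon^{-1}\mathrm{tr}[\mathrm{cl}(Y)]\log d)$ nonzero terms such that $\pm(\widetilde Y-Y)\preceq\frac12(Y+\epsilon I)$.*

*Proof.* Keep term $i$ independently with probability $p_i=\min\{1,C\log d\cdot y_iu_i^\top(Y+\epsilon I)^{-1}u_i\}$, and give it weight $y_i/p_i$. The matrix Bernstein inequality [Tro12] gives the approximation with probability above $1/2$. Markov's inequality bounds the number of terms. ∎

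**Fact A.5** ([Kla23]). *A log-concave measure on $\mathbb R^d$ with covariance $\Sigma$ has Poincaré constant at most $C\|\Sigma\|\log d$.*

### A.2 The billiard flow

**Fact A.6.** *The flow is defined for all time from almost every initial condition. It preserves $\pi\otimes\mathcal N(0,G^{-1})$ and is reversed by $v\mapsto-v$. In stationarity, for $\psi\ge0$, the expected sum of $\psi(x,v)$ over incoming collisions with $F_i$ during $[0,T]$ is*
$$\frac{T}{|a_i|}\int_{F_i}\pi(x)\,\mathbb E_v[(a_i^\top v)_+\psi(x,v)]\,dS(x).$$

These are Liouville's theorem and the flux formula; see [CFS82, Chapter 6]. The argument is the same under a constant force. The collision map preserves the finite flux measure above, so Poincaré recurrence excludes accumulating collisions.

## B Facet Masses Bound the Covariance

**Lemma B.1.** *If the hyperplanes $\{s_i=0\}$ are distinct, then $\displaystyle\sum_i\frac{\alpha_i}{s_i(m)}a_ia_i^\top\preceq\Sigma^{-1}$.*

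The method is that of [OAI26a], and the auxiliary notation is local to this section. Let $\mu=e^{-V}dx$ be a centered probability measure, with $V$ smooth and $\nabla^2V\succeq\epsilon I$.

### B.1 Moment coordinates

**Lemma B.2.** *There is a smooth $\varphi$ with $0\prec\nabla^2\varphi\preceq(4/\epsilon)I$ whose gradient is a diffeomorphism of $\mathbb R^d$ pushing $e^{-\varphi}dy$ to $\mu$.*

*Proof.* Condition $\mu$ on a ball of radius $R$ and recenter it. By [BB13, Theorem 1.1], this measure is the image of $e^{-\varphi_R}$ under $\nabla\varphi_R$ for a smooth convex $\varphi_R$. By [Kla14, Proposition 3.1 and Remark 3.5], $\nabla^2\varphi_R\preceq(4/\epsilon)I$.

Place the minimum of $\varphi_R$ at $0$ and set $g_R=\varphi_R-\varphi_R(0)$. For $x=\nabla\varphi_R(y)$ we have $x^\top y\ge0$, so convexity gives $g_R(y')\ge(x^\top y')_+-x^\top y$. Average over $y\sim e^{-\varphi_R}$, using $\mathbb E[x^\top y]=d$. This gives
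$$c'|y'|-d\le g_R(y')\le2|y'|^2/\epsilon,$$
with $c'>0$ independent of large $R$. These bounds also control $\varphi_R(0)=\log\int e^{-g_R}$.

A subsequence therefore converges in $C^1_{\rm loc}$, and the limit pushes $e^{-\varphi}$ to $\mu$ by dominated convergence. A monotone transport between positive $C^{k,\alpha}_{\rm loc}$ densities on $\mathbb R^d$ is a $C^{k+1,\alpha}_{\rm loc}$ diffeomorphism [CF19]. Iterating this gives smoothness. ∎

View $\tau=\nabla^2\varphi(y)$ and the symmetric tensor $C=\nabla^3\varphi(y)$ as functions of $x=\nabla\varphi(y)$. From here on $\nabla$ is taken in $x$, so that $\nabla_y=\tau\nabla$. Let $\nabla^*X=\nabla V^\top X-\operatorname{div}X$, acting on matrices column by column. Integration by parts in $y$ gives $\nabla^*\tau=x$. Define
$$\mathcal Lu=\nabla^*(\tau\nabla u)=x^\top\nabla u-\mathrm{tr}[\tau\nabla^2u].$$

Differentiating $\log\det\tau=V(x)-\varphi(y)$ twice in $y$ gives
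$$\tau\nabla^2V\tau=\tau-Q-\mathcal L\tau,\qquad Q_{ab}=\mathrm{tr}[\tau^{-1}C_a\tau^{-1}C_b],\tag{1}$$
where $C_a=(C_{aij})_{ij}$. For every smooth $u$, we also have
$$\nabla^*(\tau\nabla^2u\,\tau)=\tau\nabla(\mathcal L-1)u.\tag{2}$$
Indeed, with repeated indices summed, both sides have $k$-th entry $\tau_{kb}(x_au_{ab}-\tau_{aj}u_{abj})-C_{abk}u_{ab}$.

### B.2 Density and the tensor estimate

**Lemma B.3.** *The functions $\mathcal L(\mathcal L-1)u$ with $u\in C_c^\infty$ are dense in the orthogonal complement of the affine functions in $L^2(\mu)$.*

*Proof.* They lie in that complement, because $\mathcal L(\mathcal L-1)$ is symmetric and annihilates affine functions. Let $g\in L^2(\mu)$ be orthogonal to all of them. We show that $g$ is affine.

By elliptic regularity, $g$ is smooth and $h=(\mathcal L-1)g$ satisfies $\mathcal Lh=0$. Below, norms are in $L^2(\mu)$ and gradients are measured with $\tau$. Take cutoffs $\chi=\chi_0(x/r)$. Since $\tau$ is bounded, $\nabla\chi=O(1/r)$ and $\mathcal L\chi=O(1)$.

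If $\mathcal Lf=\lambda f$ with $\lambda\ge0$, then testing against $\zeta^2f$ for compactly supported $\zeta$ gives
$$\|\zeta\nabla f\|^2\le2\lambda\|\zeta f\|^2+4\|f\nabla\zeta\|^2.\tag{3}$$
Hence
$$\|\chi^2h\|^2=\mathbb E[g(\mathcal L-1)(\chi^4h)]\le O(\|g\|)\,(\|\chi^2h\|+\|\chi^3\nabla h\|)\le O(\|g\|)\,\|\chi^2h\|,$$
where the last step uses (3) with $\zeta=\chi^3$. So $h\in L^2$, and (3) with $r\to\infty$ shows that $h$ is constant.

After adding a constant to $g$, we have $\mathcal Lg=g$, and (3) gives $\|\nabla g\|<\infty$. By (2), $\nabla^*(\tau\nabla^2g\,\tau)=0$. Testing against $\chi^2\nabla g$ gives $\|\chi\tau^{1/2}\nabla^2g\,\tau^{1/2}\|\le O(1/r)\|\nabla g\|$. Thus $\nabla^2g=0$. ∎

**Lemma B.4.** *For $u\in C_c^\infty$, let $M=\nabla^2u$, $W=\tau M\tau$ and $Y=\nabla^*W$. Then*
$$\mathcal V:=\mathbb E\,\mathrm{tr}[\nabla^2V\,W\tau^{-1}W]\le\mathbb E\,\mathrm{tr}[(\nabla Y)^2].$$

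*Proof.* We use two integrations by parts. Their integrands are invariant under linear changes of coordinates, so we write each in coordinates where $\tau=I$ at the given point. There, set $S=\nabla^3u$, $P_{ijk}=C_{ijl}M_{lk}$ and $P'_{ijk}=P_{ikj}$.

First, pair (1) with $M\tau M$. The term $Q$ contributes $|P|^2$, and $\mathcal L\tau$ contributes $2\langle P,S\rangle+\langle P,P'\rangle$. Therefore
$$\mathbb E\,\mathrm{tr}[(\tau M)^2]=\mathcal V+\mathbb E\big[\tfrac12|P+P'|^2+2\langle P,S\rangle\big].$$

Second, use $\partial_iY=\nabla^*(\partial_iW)+W\nabla\partial_iV$ to get
$$\mathbb E\,\mathrm{tr}[\nabla Y\,\tau M]=\mathcal V+\mathbb E[\partial_iW_{jk}\,\partial_j(\tau M)_{ik}]=\mathcal V+\mathbb E\langle P+P'+S,\ P+S\rangle.$$

By (2), $Y$ is a gradient in $y$. So $\nabla Y-\tau M$ is a symmetric matrix times $\tau^{-1}$, and its square has nonnegative trace. Hence
$$\mathbb E\,\mathrm{tr}[(\nabla Y)^2]\ge2\,\mathbb E\,\mathrm{tr}[\nabla Y\,\tau M]-\mathbb E\,\mathrm{tr}[(\tau M)^2]=\mathcal V+\tfrac12\mathbb E|P+P'+2S|^2.\qquad∎$$

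### B.3 Proof of Lemma B.1

Let $\psi_i=e^{-ts_i}$ and $V=c^\top x+|x|^2/t+\sum_i\psi_i+\text{const}$. Let $m_t,\Sigma_t$ be the mean and covariance of $\mu=e^{-V}dx$. We apply the results above with $m_t$ as the origin. The density decays doubly exponentially, which justifies the integrations by parts below.

Fix $\xi\in\mathbb R^d$. Set $g=\xi^\top\Sigma_t^{-1}(x-m_t)$ and $f=\xi^\top\nabla V-g$. Then $f$ is orthogonal to the affine functions. By Lemma B.3 and (2), there are $u_k\in C_c^\infty$ whose fields $Y_k$ satisfy $f_k:=\nabla^*Y_k\to f$ in $L^2$.

Apply Bochner's identity
$$\mathbb E(\nabla^*X)^2=\mathbb E\,\mathrm{tr}[(\nabla X)^2]+\mathbb E[X^\top\nabla^2VX]$$
to $X=Y_k-\xi$. Together with Lemma B.4, it gives
$$\mathcal V_k\le\mathbb E(f_k-\xi^\top\nabla V)^2\to\mathbb Eg^2=\xi^\top\Sigma_t^{-1}\xi.$$

Next,
$$(\mathbb E[f_k\psi_i])^2=(\mathbb E\,\mathrm{tr}[W_k\nabla^2\psi_i])^2\le\mathbb E\,\mathrm{tr}[\nabla^2\psi_iW_k\tau^{-1}W_k]\cdot\mathbb E[(x-m_t)^\top\nabla\psi_i],$$
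where the second step follows from Cauchy–Schwarz and $\nabla^*\tau=x-m_t$. Since $\sum_i\nabla^2\psi_i\preceq\nabla^2V$, letting $k\to\infty$ yields
$$\sum_i\frac{(\mathbb E[\xi^\top\nabla\psi_i]-\mathbb E[g\psi_i])^2}{\mathbb E[(x-m_t)^\top\nabla\psi_i]}\le\xi^\top\Sigma_t^{-1}\xi.$$

Now let $t\to\infty$, so that $m_t\to m$ and $\Sigma_t\to\Sigma$. We have $\nabla\psi_i=t\psi_ia_i$, and $t\psi_ie^{-\psi_i}$ is an approximate identity in the variable $s_i$. As the hyperplanes are distinct, $t\psi_i\,d\mu$ converges, with its moments, to a measure of mass $\alpha_i$ on $F_i$. The numerators tend to $(\alpha_ia_i^\top\xi)^2$ and the denominators to $\alpha_is_i(m)$. Dropping the terms with $\alpha_i=0$ proves the lemma. ∎

## C Initialization

Primes denote quantities after Line 2.

**Lemma C.1.** *With probability $1-\delta$ over Line 1, the following hold.*

1. *$\mathrm{TV}(\pi,\pi')\le\delta$ and $\pi\le2\pi'$.*
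2. *$1/\kappa\le\bar s_i/s_i'(m')\le\kappa$ for all $i$.*
3. *Averaged over Line 2, the $\pi'$-probability that two different constraints satisfy $s_i'\le t\bar s_i$ is at most $(nt/\eta)^2$.*

*Proof.* By Fact A.1, a seed has $s_i\ge s_i(m)/(2w)$ with probability at least $1/2$. It has $s_i\le O(\ell)s_i(m)$ except with probability $e^{-3\ell}$. So with probability $1-\delta$, every $\bar s_i$ is within a factor $O(w\ell)$ of $s_i(m)$.

Let $\mathcal Z(b)$ be the normalizing constant. Fact A.1 gives $\mathcal Z(b-\eta\bar s)\ge(1-\delta)\mathcal Z(b)$. By Prékopa's theorem $\mathcal Z$ is log-concave, so $\mathcal Z(b+\eta\bar s)\le\mathcal Z(b)/(1-\delta)$. This proves Part 1.

A slack is within a factor $10$ of its mean with probability at least $0.8$. So at some point of $\mathcal K$ this holds for both $s_i$ and $s_i'$. Since $0\le s_i'-s_i\le\delta s_i(m)$, the two means agree up to a constant factor. This proves Part 2.

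For fixed $x$ and $i\ne j$, the perturbation puts both $s_i'(x)/\bar s_i$ and $s_j'(x)/\bar s_j$ in $[0,t]$ with probability at most $(t/\eta)^2$. Integrating over $\{Ax\le b+\eta\bar s\}$ and summing over pairs proves Part 3. ∎

From now on we condition on this event and drop the primes. The hyperplanes are distinct almost surely. We write $w$ for $2w$, which changes only constants. Define
$$\beta_i=\alpha_i\bar s_i,\qquad\Gamma=\sum_i\beta_iz_iz_i^\top,\qquad\rho_i=\|z_i\|_{G^{-1}}.$$
The facet normals span $\mathbb R^d$, so $\Gamma\succ0$. By Fact A.6, facet $i$ is hit at rate at most $\beta_i\rho_i$.

**Lemma C.2.** *We have*

1. *$\beta_i\le\kappa$, $\ \sum_i\beta_i\le\kappa d$ and $\Gamma\preceq\kappa nH$;*
2. *$\mathrm{tr}[H\Sigma]\le\kappa^2$, and hence $H\preceq\kappa^2\Sigma^{-1}$;*
3. *$\Gamma\preceq\kappa\Sigma^{-1}$;*
4. *$\mathbb EZ\preceq2\kappa\Gamma$ for a probe started from $\pi$.*

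*Proof.* Fact A.1 gives $\alpha_is_i(m)\le1$ and $a_i^\top\Sigma a_i\le s_i(m)^2$. The divergence theorem for $(x-m)\pi$ gives $\sum_i\alpha_is_i(m)=d$. With Lemma C.1, these prove Parts 1 and 2. Part 3 follows from Lemma B.1.

The divergence theorem for $\pi$ gives $c=-\sum_i\beta_iz_i$, so $cc^\top\preceq\kappa d\,\Gamma$ by Cauchy–Schwarz. A probe lasts at most one unit of time, so its collisions contribute at most $\Gamma$ to $\mathbb EZ$. ∎

## D What One Probe Learns

The algorithm is affine invariant, so we use coordinates in which $G=I$. Then $\Pi=\mathrm{cl}(Z)$ and $\rho_i=|z_i|$. Line 4 maintains $G\succeq H$, so $H\preceq I$ and $\Gamma\preceq\kappa nI$.

**Lemma D.1** (Confined directions are detected). *Fix a matrix $0\preceq B\preceq I$, a level $\Lambda\ge1$ and an integer $q\in[\kappa^2,\sqrt n]$. Let $k=\mathrm{tr}[B]$ and $D=1+\mathrm{tr}[\mathrm{cl}(\Gamma/\Lambda)]$. Suppose that*
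$$\text{(i)}\ \ \kappa^2q^2\,\mathrm{tr}[B\Sigma]\le k,\qquad\text{(ii)}\ \ kq^2\ge\kappa^6d\Lambda,\qquad\text{(iii)}\ \ kq\ge\kappa^6D.$$
*Then* Probe$(I,q)$ *satisfies $\mathrm{tr}[B\Pi]\ge k/400$ with probability at least $3/4$.*

*Proof.* By warmness, it suffices to start from $\pi$ and fail with probability at most $1/(4w)$. We will discard five events, each of probability at most $1/(20w)$.

Let $v_l$, $v_l'$ and $t_l$ be the initial velocity, final velocity and duration of segment $l$. Collect the velocities as the columns of $d\times q$ matrices $U$ and $U'$, and set $F=U-U'$.

Each of $U$ and $U'$ has independent standard Gaussian entries. For $U'$ this follows by induction on $l$. The position and fresh velocity at the start of segment $l$ are independent of $v_1',\dots,v_{l-1}'$, and the flow preserves their product law.

Suppose collision $j$ is with facet $i_j$ and changes the velocity by a vector of length $J_j$. Then
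$$v_l-v_l'=t_lc+\sum_{j\text{ in segment }l}J_j\,z_{i_j}/\rho_{i_j}.\tag{4}$$

**Step 1: The velocity is lost.** Condition on the past and on $v_l$. Since $t_l$ is uniform, the mean of $v_l'$ is $q\Delta_l$, where $\Delta_l$ is the displacement over the full time $1/q$. Both ends of this displacement have law $\pi$. So the conditional mean of $v_l^\top Bv_l'$ has expected absolute value at most $2q\sqrt{k\,\mathrm{tr}[B\Sigma]}$.

The deviations from these means are martingale differences. Each has variance at most $\mathbb E(v_l^\top Bv_l')^2\le3k^2$. Also, $\langle U,BU\rangle$ has mean $kq$ and variance at most $2kq$. Therefore
$$\mathbb E\,|\langle U,BF\rangle-kq|\le\sqrt{2kq}+2q^2\sqrt{k\,\mathrm{tr}[B\Sigma]}+k\sqrt{3q}\le6kq/\kappa,$$
where the last step uses (i), (iii) and $q\ge\kappa^2$. By Markov's inequality, we may assume
$$\langle U,BF\rangle\ge kq/2.\tag{5}$$

**Step 2: Three first moments.** Let $E=\sum_jJ_j^2/\rho_{i_j}$. Fact A.6 gives $\mathbb E[E]\le4\sum_i\beta_i\le4\kappa d$. Jensen's inequality and Lemma C.2 give $\mathbb E\,\mathrm{tr}[\mathrm{cl}(Z/\Lambda)]\le2\kappa D$ and $\mathbb E\,\mathrm{tr}[Z]\le2\kappa^2n^2$. Discarding three events, we may assume
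$$E\le\kappa^2d,\qquad\mathrm{tr}[\mathrm{cl}(Z/\Lambda)]\le\kappa^2D,\qquad\mathrm{tr}[Z]\le\kappa^3n^2.$$

**Step 3: Compression.** Put $z_0=c$, omitting it if $c=0$. The matrix $Y=Z/\Lambda$ is a nonnegative combination of the fixed matrices $z_iz_i^\top/|z_i|^2$ for $0\le i\le n$. Apply Lemma A.4 with $\epsilon=1/200$, and round each weight up to a multiple of $\epsilon/(2n+2)$. We obtain a combination $\widetilde Y$ with
$$Y\preceq2(I+\widetilde Y),\qquad\widetilde Y\preceq2Y+\epsilon I.\tag{6}$$

It has $O(\kappa^2D\ell)$ nonzero weights, each at most $3\kappa^3n^2$. So $\widetilde Y$ belongs to a family $\mathcal F$, fixed before the probe, with
$$\log|\mathcal F|=O(\kappa^2D\ell^2)\le\kappa^4D.$$

**Step 4: A union bound.** For $\widetilde Y\in\mathcal F$, write $P=\mathrm{cl}(\widetilde Y)$ and $Q=I-P=(I+\widetilde Y)^{-1}$. Let $\mathcal C$ be the set of $d\times q$ matrices each of whose columns $u$ satisfies
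$$|u^\top BQz_i|\le\kappa|BQz_i|\qquad\text{for all }0\le i\le n.$$
This set has Gaussian measure at least $1/2$.

Let $r=2\kappa^2\sqrt D$. By (iii), $r\le2\sqrt{kq}/\kappa$. By Fact A.2, except with probability $5|\mathcal F|e^{-r^2/2}\le1/(20w)$, the following hold for every member of $\mathcal F$:

- $U$ is within distance $r$ of some $W\in\mathcal C$;
- $|B^{1/2}PU|$ and $|B^{1/2}PU'|$ are at most $\sqrt{q\,\mathrm{tr}[BP]}+r$;
- $|B^{1/2}U|$ and $|B^{1/2}U'|$ are at most $\sqrt{kq}+r\le2\sqrt{kq}$.

**Step 5: Accounting for the lost velocity.** Take the $\widetilde Y$ of Step 3, and let $\gamma=\sqrt{\mathrm{tr}[BP]/k}\le1$. Decompose
$$\langle U,BF\rangle=\langle U,BPF\rangle+\langle U-W,BQF\rangle+\langle W,BQF\rangle.$$

Step 4 gives $|B^{1/2}PF|\le2(\gamma+2/\kappa)\sqrt{kq}$ and $|B^{1/2}QF|\le8\sqrt{kq}$. So the first two terms are at most $4(\gamma+2/\kappa)kq$ and $16kq/\kappa$. For the third term,
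$$\begin{aligned}
\langle W,BQF\rangle&\le\kappa\Big(|BQc|+\sum_jJ_j|BQz_{i_j}|/\rho_{i_j}\Big)\\
&\le\kappa\sqrt{d+E}\,\sqrt{\mathrm{tr}[BQZQB]}\\
&\le2\kappa^2\sqrt{d\Lambda k}\\
&\le2kq/\kappa,
\end{aligned}$$
where the first step follows from (4) and $\sum_lt_l\le1$, the second is Cauchy–Schwarz, the third uses Step 2 and $QZQ\preceq2\Lambda I$ from (6), and the last is (ii).

Comparing with (5) gives $1/2\le4\gamma+26/\kappa$, so $\mathrm{tr}[BP]\ge k/100$. Finally, (6) and $\Lambda\ge1$ give
$$P\preceq\mathrm{cl}(2Y+\epsilon I)\preceq2\Pi+\epsilon I.$$
Hence $\mathrm{tr}[B\Pi]\ge k/400$. ∎

## E Correctness

### E.1 The learned metric

Let $p=0.7$, and define
$$\Psi(G)=\mathrm{tr}[(\Gamma^{1/2}G^{-1}\Gamma^{1/2})^p],\qquad\Phi(G)=\mathrm{tr}[G^{-1}H].$$

**Lemma E.1.** *With probability $1-\delta$, every matrix $G$ in Line 4 satisfies*
$$G\succeq H,\qquad\Psi(G)\le2\kappa^{30}d,\qquad\Phi(G)\le2\kappa^{30}d^{0.6},\tag{7}$$
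*and the final one satisfies $G\preceq\kappa^7\Sigma^{-1}$.*

*Proof.* The initial matrix $nH$ satisfies (7) by Lemma C.2. Consider a round that starts with (7). Use coordinates in which $G=I$, and call the new matrix $G^+$. The probes use new seeds, so they are independent given the past.

Since $0\preceq\bar\Pi\preceq I$, we have $(G^+)^{-1}\preceq(I-\bar\Pi/2)/(1-\theta)$. The map $X\mapsto\mathrm{tr}[X^p]$ is monotone and concave. Hence
$$\Psi(G^+)\le\frac{\Psi-\frac13\mathrm{tr}[\Gamma^p\bar\Pi]}{1-\theta},\qquad\Phi(G^+)\le\frac{\Phi-\frac12\mathrm{tr}[H\bar\Pi]}{1-\theta}.\tag{8}$$
Neither potential can double. So it suffices to show that each does not increase when it exceeds half its bound in (7).

Suppose a fixed triple $(B,\Lambda,q)$, with $q$ a power of two, satisfies the hypotheses of Lemma D.1. Except with probability $e^{-\kappa}$, at least half of the probes with this $q$ succeed. There are $O(\ell)$ values of $q$, so in that case
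$$\mathrm{tr}[B\bar\Pi]\ge\mathrm{tr}[B]/\kappa.\tag{9}$$

**Part 1: The potential $\Psi$.** Suppose $y:=\Psi/d\ge\kappa^{30}$. Eigenvalues of $\Gamma$ below $y/2$ contribute at most $\Psi/2$. The others lie in $O(\ell)$ dyadic intervals. So for some $\lambda\in[y/2,\kappa n]$, the spectral projector $B$ of $\Gamma$ for $[\lambda,2\lambda)$ has a rank $k$ with $k\lambda^p\ge\Psi/\kappa$.

Choose a power of two $q\in[\sqrt\lambda/\kappa^{2.5},\sqrt\lambda/\kappa^2]$, and let $\Lambda=\lambda^{1-p}y/\kappa^{12}\ge1$. Then $2\kappa^6\le q\le\sqrt n$. We check the three conditions.

- For (i), Lemma C.2 gives $\Sigma\preceq\kappa\Gamma^{-1}$, so $\mathrm{tr}[B\Sigma]\le\kappa k/\lambda$.
- For (ii), $kq^2\ge k\lambda/\kappa^5\ge\Psi\lambda^{1-p}/\kappa^6=\kappa^6d\Lambda$.
- For (iii), the bound $\mathrm{cl}(t)\le t^p$ gives $D\le1+\Psi\Lambda^{-p}$. We have $kq\ge2\kappa^6$ and, since $p^2\le1/2$,
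$$\frac{kq}{\Psi\Lambda^{-p}}\ge\frac{\lambda^{1/2-p^2}(y/\kappa^{12})^p}{\kappa^{3.5}}\ge\kappa^9.$$

By (9), $\mathrm{tr}[\Gamma^p\bar\Pi]\ge\lambda^pk/\kappa\ge\Psi/\kappa^2$. Then (8) gives $\Psi(G^+)\le\Psi$.

**Part 2: The potential $\Phi$.** Suppose $\Phi\ge\kappa^{30}d^{0.6}$. Take $B=H$, so that $k=\Phi\le d$. Take $\Lambda=d^{0.2}$ and a power of two $q\in[\sqrt k/\kappa^{2.5},\sqrt k/\kappa^2]$. Then $\kappa^2\le q\le\sqrt n$.

- Condition (i) follows from $\mathrm{tr}[H\Sigma]\le\kappa^2$.
- Condition (ii) follows from $kq^2\ge\kappa^{55}d^{1.2}$.
- For (iii), the bound on $\Psi$ gives $D\le3\kappa^{30}d^{0.86}$, while $kq\ge\kappa^{42}d^{0.9}$.

By (8) and (9), $\Phi(G^+)\le\Phi$.

**Part 3: Safety.** Every probe satisfies $0\preceq\Pi\preceq I$ and
$$\mathbb E\Pi\preceq\mathbb EZ\preceq2w\kappa\Gamma\preceq\kappa^3\Sigma^{-1}.$$
Let $S=\kappa^3\Sigma^{-1}+\frac\theta4I$, and apply Fact A.3 to the matrices $S^{-1/2}\Pi S^{-1/2}$. Except with probability $e^{-\kappa}$, we get $\bar\Pi\preceq2S$. In the original coordinates this gives
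$$G^+\preceq(1-\theta/2)G+3\kappa^3\Sigma^{-1}.$$
Initially $G\preceq n\kappa^2\Sigma^{-1}$. After $\kappa^4$ rounds,
$$G\preceq(n\kappa^2e^{-\kappa/2}+6\kappa^6)\Sigma^{-1}\preceq\kappa^7\Sigma^{-1}.$$

The total failure probability is at most $3\kappa^4e^{-\kappa}\le\delta$. ∎

**Proof of Theorem 1.2.** The covariance bound is in Lemma E.1. Under (7) we have $\Gamma\preceq\kappa nG$, so $\mathrm{tr}[G^{-1}\Gamma]\le(\kappa n)^{0.3}\Psi(G)$. Cauchy–Schwarz gives
$$\sum_i\beta_i\rho_i\le\sqrt{\kappa d\cdot\mathrm{tr}[G^{-1}\Gamma]}=\widetilde O(dn^{0.15}),\qquad\sum_i\rho_i\le n\sqrt{\Phi(G)}=\widetilde O(nd^{0.3}).\tag{10}$$
The first sum bounds the collision rate. ∎

### E.2 Spectral gap

**Lemma E.2.** *If $G\preceq\kappa^7\Sigma^{-1}$, the billiard walk is reversible for $\pi$ and has spectral gap at least $\kappa^{-8}$.*

*Proof.* Reversibility follows from Fact A.6. Take $G=I$, and let $C_P=O(\kappa^7\log d)$ be the bound of Fact A.5. Fix a smooth $h$ with $\mathbb E_\pi h=0$ and $\mathbb E_\pi h^2=1$.

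We first find a field $X\in H^1(\mathcal K)$ with symmetric Jacobian and zero normal trace such that
$$\operatorname{div}X-c^\top X=-h,\qquad\mathbb E|X|^2\le C_P,\qquad\mathbb E|\nabla X|^2\le1.$$
Take smooth convex bodies decreasing to $\mathcal K$. On each, solve the Neumann problem $\Delta u-c^\top\nabla u=-(h-\mathbb Eh)$. Fact A.5 bounds $\mathbb E|\nabla u|^2$. Reilly's formula gives $\mathbb E|\nabla^2u|^2\le\mathrm{Var}(h)$, because its boundary term is nonnegative on a convex body. Let $X$ be a weak $H^1(\mathcal K)$ limit of the fields $\nabla u$. It satisfies $\mathbb E[X^\top\nabla\psi]=\mathbb E[h\psi]$ for all smooth $\psi$, which gives both the equation and the boundary condition.

Set $g(x,v)=v^\top X(x)$. This function is unchanged by collisions, and between them its derivative is $g'=v^\top\nabla X\,v-c^\top X$. Run the stationary flow for an exponential time $T$ of mean $1$. Since $\mathbb E_T\int_0^Tg'\,dt=\mathbb E_T\,g'(x_T,v_T)$, we get
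$$\mathbb E[h(x_0)\,(g-g')(x_T,v_T)]=\mathbb E[h(x_0)g(x_0,v_0)]=0.$$
To justify this for $X\in H^1$, approximate $X$ by smooth fields. By Fact A.6, the expected total jump of $g$ is bounded by a multiple of the $L^1$ norm of the normal trace, which tends to zero.

On the other hand, Gaussian integration in $v$ gives
$$\mathbb E[h\,(g-g')]=1,\qquad\mathbb E(g-g')^2=\mathbb E|X|^2+1+2\mathbb E|\nabla X|^2\le C_P+3.$$
Subtracting the two identities and applying Cauchy–Schwarz yields
$$\mathbb E(h(x_T)-h(x_0))^2\ge\frac1{C_P+3}.$$
Smooth functions are dense in $L^2(\pi)$, so the lazy walk has gap at least $1/(4(C_P+3))\ge\kappa^{-8}$. ∎

## F Complexity

A *run* is a probe or a step of the walk. There are at most $2N\kappa^{10}$ runs, each of expected duration at most $1$. Given $G$, each starts from a $w$-warm law, so its expected costs are at most $w$ times the stationary ones.

In time $O(nd^{\omega-1})$ we can factor $G$ and compute $G^{-1}A^\top$, $G^{-1}c$ and all $\rho_i$. The same time suffices to draw the $q$ velocities of a probe in one matrix product, and to form $Z$ and $\Pi$ from its collision counts.

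### F.1 Implementation with the Gram matrix

**Lemma F.1.** *Suppose $G$ satisfies (7). Apart from $O(n^\omega)$ time per matrix $G$ and per probe, a run takes expected time $\widetilde O(n^{1.15}d)$.*

*Proof.* As in practical billiard samplers, precompute $AG^{-1}A^\top$ and maintain $x,v,Ax,Av$. The next collision is found by solving $n$ quadratic equations. A reflection adds a multiple of one precomputed column to $v$, and of another to $Av$. So a collision costs $O(n)$, and (10) bounds the number of collisions.

In a probe, one matrix product gives $Av$ for all fresh velocities. In a step of the walk, it costs $O(nd)$. ∎

### F.2 Implementation with lazy checks

Following the idea of [MV19], we inspect a constraint only when it could be nearly tight.

**Lemma F.2.** *Suppose every $G$ satisfies (7). Apart from $O(nd^{\omega-1})$ time per matrix $G$ and per probe, a run takes expected time $\widetilde O(nd^{1.3})$, up to the first failure. The probability of any failure is at most $\delta$.*

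*Proof.* The first kind of failure is that $|z_i^\top v|>\kappa\rho_i$ for some $i$ at some time. The function $z_i^\top v$ is piecewise affine in time. So it suffices to inspect the ends of segments, where $v$ is Gaussian, and the two sides of each collision. By Fact A.6 and Cauchy–Schwarz, the expected number of violations over all runs is at most $e^{O(\ell)}e^{-\kappa^2/4}\le\delta/2$.

Let $\sigma_i=s_i/\bar s_i$ and $\epsilon_0=e^{-\kappa}$. A *check* of constraint $i$ computes $\sigma_i$ in time $O(d)$. It schedules the next check, in a priority queue, after time
$$\frac{\max\{\sigma_i,\epsilon_0\}}{2\kappa\rho_i}.$$
All constraints are checked at the start of a run. If $\sigma_i\le\epsilon_0$, the constraint is *watched* until its next check. By the speed bound, an unwatched constraint cannot be hit, and a watched one has $\sigma_i\le1.5\epsilon_0$.

The second kind of failure is that two constraints are watched at once. In that case both have $\sigma_i\le2\epsilon_0$ at some point of a time grid with spacing $\epsilon_0/(2\kappa\sqrt n)$, since $\rho_i\le\sqrt n$. The expected number of grid points over all runs is $e^{O(\ell)}/\epsilon_0$. By Part 3 of Lemma C.1, the probability of this failure is at most $e^{O(\ell)}\epsilon_0\le\delta/2$.

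Until a failure, at most one constraint is watched. We recompute its exact hitting time in time $O(d)$ after each change of velocity. By (10), the expected number of collisions is at most $w\kappa\sum_i\rho_i=\widetilde O(nd^{0.3})$.

Between checks, $\max\{\sigma_i,\epsilon_0\}$ grows by a factor of at most $3/2$. So the number of checks of constraint $i$ in a run is at most
$$1+3\kappa\rho_i\int\frac{dt}{\max\{\sigma_i,\epsilon_0\}}.$$
Fact A.1 gives $\pi(\sigma_i\le u)\le\kappa u$, so the integrand has stationary mean at most $1+\kappa\log(1/\epsilon_0)$. By (10), the expected number of checks is $\widetilde O(nd^{0.3})$. Each check and each collision costs $\widetilde O(d)$. ∎

### F.3 Proof of Theorem 1.1

Except with probability $3\delta$, the events of Lemmas C.1, E.1 and F.2 hold. By Lemma E.2, each walk in Line 5 ends within total variation distance $\sqrt w\,e^{-\kappa}\le\delta/N$ of the perturbed target. The walks are independent given Lines 1–4.

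For the joint guarantee, run the algorithm with $\delta/N$ in place of $\delta$, which changes $\ell$ by at most a factor of two. The perturbed target is then within $\delta/N$ of the original one. So the joint law of the outputs is within $O(\delta)$ of $\pi^{\otimes N}$.

The algorithm uses $N+\widetilde O(1)$ seeds, $\widetilde O(1)$ probes and $\widetilde O(N)$ steps of the walk. By Lemma F.1 or Lemma F.2, its expected cost up to the first failure is at most the claimed bound, which we call $T$.

To control the cost after a failure, stop after $T/\delta$ operations. By Markov's inequality, this adds at most $\delta$ to the error. The expected running time is then at most $T+3\delta\cdot T/\delta=4T$. ∎
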